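# A short proof of quantitative quenched propagation of chaos for asymmetric Langevin spin glass dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnese and Hu proved quantitative quenched propagation of chaos for asymmetric Langevin spin glass dynamics whose disorder satisfies a $T_2$ inequality. We give a short proof of their theorem under the same hypotheses, with slightly stronger conclusions. One coupling treats all admissible disorder laws. We do not compare with Gaussian disorder, compute the posterior law of the disorder, or use Malliavin derivatives.

## 1. Introduction

### The model and the theorem

Fix $A,T>0$ and $\beta\in\mathbb R$. The spins solve
$$
dX^i_t=-U'(X^i_t)\,dt+h^i_t\,dt+dW^i_t,\qquad h_t=\frac{\beta}{\sqrt N}JX_t,\qquad 1\le i\le N. \tag{1}
$$
The matrix $J$, the initial condition $X_0$ and the standard Brownian motion $W$ are independent. The hypotheses are those of [AH].

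**(A1)** The potential $U:(-A,A)\to\mathbb R$ is even and twice differentiable. It is the sum of a convex function and a function with $C_{\rm Lip}$-Lipschitz derivative. Also, $\int_0^z e^{2U(x)}\int_0^x e^{-2U(y)}\,dy\,dx\to\infty$ as $z\uparrow A$.

**(A2)** The law $P_0^N$ of $X_0\in(-A,A)^N$ is exchangeable, is invariant under $x\mapsto -x$, and satisfies a Poincaré inequality with constant $C_{\rm P}$. Moreover $\mathbb W_2(P_0^N,\mu_0^{\otimes N})\le C_0$ for a symmetric law $\mu_0$ on $(-A,A)$.

**(A3)** The entries of $J$ are i.i.d. with mean $0$ and variance $1$. Their law $\eta$ satisfies the $T_2$ inequality $\mathbb W_2^2(\rho,\eta)\le2\sigma^2\mathcal H(\rho\,\|\,\eta)$ for all laws $\rho$, where $\mathcal H$ is relative entropy.

Under (A1), for every matrix and every initial point, (1) has a unique strong solution, which stays in $(-A,A)^N$; see [BG].

The limit $\mu$ is the path law introduced by Ben Arous and Guionnet [BG]. It is the law of $Y$ in the unique weak solution of
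$$
dY_t=-U'(Y_t)\,dt+dB_t,\qquad dB_t=\Big(\int_0^t a(t,s)\,dB_s\Big)dt+dV_t,\qquad Y_0\sim\mu_0, \tag{2}
$$
where $V$ is a Brownian motion and $a$ is defined self-consistently as follows. Let $K(s,u)=\int y_sy_u\,d\mu(y)$, and let $K^t$ be the integral operator on $L^2[0,t]$ with kernel $K$. Then $a(t,s)=\beta^2H^t(t,s)$, where $H^t$ is the continuous kernel of $K^t(I+\beta^2K^t)^{-1}$. Equivalently,
$$
a(t,u)+\beta^2\int_0^t a(t,s)K(s,u)\,ds=\beta^2K(t,u),\qquad 0\le u\le t. \tag{3}
$$

We write $|\cdot|$ for the Euclidean norm of a vector or matrix, $\|J\|$ for the operator norm, and $\|\cdot\|_2$ for the $L^2(\mathbb P)$ norm. For a path $x$, put $|x|_t=\sup_{s\le t}|x_s|$. Expectation and variance with $J$ held fixed are $\mathbb E_J$ and $\operatorname{Var}_J$. Constants $c,C>0$ depend only on $(A,\beta,T,C_{\rm Lip},C_{\rm P},C_0,\sigma)$ and may change from line to line.

**Theorem 1.** *Assume (A1)–(A3). Let $v\subset\{1,\dots,N\}$ have $k\ge1$ elements, and write $X^v=(X^i)_{i\in v}$.*

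*(a) If $f:C([0,T];[-A,A]^k)\to\mathbb R$ is $1$-Lipschitz for $|\cdot|_T$, then for all $r\ge0$,*
$$
\mathbb P\Big(\Big|\mathbb E_Jf(X^v)-\int f\,d\mu^{\otimes k}\Big|\ge r\Big)\le Ce^{-cr^2N/k}.
$$

*(b) For all $t\le T$,*
$$
\mathbb E\,\mathbb W_1\big(\mathrm{Law}(X^v_t\mid J),\,\mu_t^{\otimes k}\big)\le
\begin{cases}
CN^{-1/2},&k=1,\\
CN^{-1/2}\log N,&k=2,\\
C\sqrt k\,N^{-1/k},&k\ge3.
\end{cases}
$$

### Previous results

For Gaussian disorder, convergence to $\mu$ and qualitative quenched propagation of chaos are due to Ben Arous and Guionnet [BG] and Guionnet [G]. Dembo, Lubetzky and Zeitouni [DLZ] proved universality of the limit of the empirical measure. Universality for related neural networks is studied in [FT] and [To]; the latter obtains averaged convergence with a logarithmic rate.

The quantitative quenched result is the main theorem of Arnese and Hu [AH, Theorem 1.3], and theirs is the only proof I know. It gives (b) with $k$ in place of $\sqrt k$. It gives (a) for functions that are $1$-Lipschitz in $L^2([0,t];\mathbb R^k)$, $t\le T$, and for $1$-Lipschitz functions of the position at one time. Such functions are $\max(1,\sqrt T)$-Lipschitz for $|\cdot|_T$, so Theorem 1 contains their theorem.

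### What is new

The main contribution is the proof. Most of the work in [AH] concerns the law averaged over $J$. For Gaussian disorder, they derive an explicit equation for this law and rewrite it using random Volterra resolvents and Skorokhod integrals. They bound its Malliavin derivatives through two regularizations and a stochastic Grönwall inequality. A second coupling then handles general disorder. This occupies their Sections 3–6 and Appendix B.

Lemma 5 and Proposition 6 below replace all of this. They rest on three observations.

1. Two applications of the Poincaré inequality show that $J_{ij}$ and its Girsanov score have the same conditional mean given the spins, up to $O(1/N)$.
2. Combined with the deterministic identity (3), this compares the conditional drift directly with the limiting drift. No random operator has to be inverted.
3. The one remaining anticipating integral becomes a Wiener integral when a single spin is deleted.

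The proof also gives (a) for the supremum norm with non-Gaussian disorder, a case not covered in [AH, Remark 1.4].

I keep three ideas from [AH]: passing to the filtration of the spins, viewing the posterior mean through Stein's method, and obtaining concentration from Girsanov's theorem and a covariance bound. Deleting a spin is the cavity idea [MPV], and the coupling is of Sznitman's type [Sz]. Inequality (5) is in the spirit of [Ch, CFP]. The dyadic argument for (b) goes back to Dudley [Du]. No result of [AH] is used.

## 2. Standard tools

Besides Itô calculus and Girsanov's theorem, we use four classical facts.

**(F1) Consequences of $T_2$** [GL]. Under every product $\eta^{\otimes n}$, smooth functions satisfy $\operatorname{Var}g\le\sigma^2\mathbb E|\nabla g|^2$, and $L$-Lipschitz functions satisfy $\mathbb P(|g-\mathbb Eg|\ge r)\le2e^{-r^2/(2\sigma^2L^2)}$.

**(F2) Norm of a sub-Gaussian matrix** [V, Theorem 4.4.5]. For $r\ge0$, we have $\mathbb P(\|J\|>C(\sqrt N+r))\le2e^{-r^2}$. In particular,
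$$
\Lambda:=\exp\big(TC_{\rm Lip}+T|\beta|\,\|J\|/\sqrt N\big)\qquad\text{satisfies}\qquad\mathbb E\Lambda^4\le C.
$$

**(F3) Gaussian Poincaré inequality** [Bo, Chapter 5]. Let $G$ be a bounded measurable functional of $W$. If $|G(W+\int_0^\cdot u_s\,ds)-G(W)|\le L\|u\|_{L^2[0,T]}$ a.s. for each deterministic $u\in L^2([0,T];\mathbb R^N)$, then $\operatorname{Var}G(W)\le L^2$.

**(F4) Innovations** [LS, Chapter 7]. Let $B=W+\int_0^\cdot h_s\,ds$, where $W$ is a Brownian motion in some filtration and $h$ is progressive and square integrable. Suppose $B$ is adapted to a smaller filtration $(\mathcal F_t)$, and let $m_t$ be a progressive version of $\mathbb E[h_t\mid\mathcal F_t]$. Then $B-\int_0^\cdot m_s\,ds$ is an $(\mathcal F_t)$-Brownian motion. Indeed, it is a martingale by the tower property, and Lévy's characterization applies.

We also need a deterministic estimate. Here $U'$ acts coordinatewise.

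**Lemma 2.** *Let $M$ be an $n\times n$ matrix. Let $x,y$ be continuous paths in $(-A,A)^n$ satisfying*
$$
dx=(-U'(x)+Mx+u)\,ds+dw,\qquad dy=(-U'(y)+My)\,ds+dw,
$$
*with the same continuous path $w$ and an integrable $u$. Then*
$$
|x-y|_t\le e^{t(C_{\rm Lip}+\|M\|)}\Big(|x_0-y_0|+\int_0^t|u_s|\,ds\Big).
$$

*Proof.* The difference $x-y$ is absolutely continuous. By (A1),
$$
\tfrac d{ds}|x_s-y_s|\le(C_{\rm Lip}+\|M\|)\,|x_s-y_s|+|u_s|\quad\text{for a.e. }s.
$$
Apply Grönwall's lemma. ∎

**Lemma 3.** *If $f$ is $1$-Lipschitz for $|\cdot|_T$, then $\operatorname{Var}_Jf(X)\le C\Lambda^2$. Moreover, $\mathbb E_J|\Delta X_t|^2\le C\Lambda^2|\Delta|^2$ for every $N\times N$ matrix $\Delta$.*

*Proof.* By Lemma 2 and (F3), the variance of $f(X)$ given $(J,X_0)$ is at most $T\Lambda^2$. By Lemma 2, its conditional mean is a $\Lambda$-Lipschitz function of $X_0$, so has variance at most $C_{\rm P}\Lambda^2$. This proves the first claim.

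Since $U$ is even and $P_0^N$ is symmetric, $X$ and $-X$ have the same law given $J$. Thus $\mathbb E_JX_t=0$, and the first claim gives $\mathbb E_J(\theta\cdot X_t)^2\le C\Lambda^2|\theta|^2$ for $\theta\in\mathbb R^N$. Sum over the rows $\theta$ of $\Delta$. ∎

## 3. Differentiating in the disorder

Choose $Y_0\sim\mu_0^{\otimes N}$, with $(X_0,Y_0)$ independent of $(J,W)$, such that
$$
\mathbb E|X_0^i-Y_0^i|^2\le C_0^2/N\qquad\text{for every }i. \tag{4}
$$
To do so, take an optimal coupling in (A2) and apply the same uniform random permutation to both vectors. Define
$$
\mathcal F_t=\sigma(Y_0,\ X_s:s\le t),\qquad S^{ij}_t=\frac\beta{\sqrt N}\int_0^tX^j_u\,dW^i_u .
$$

**Lemma 4.** *Let $F$ be a bounded measurable function of $(Y_0,(X_s)_{s\le t})$, and put $\phi(J)=\mathbb E_JF$. Then $\phi$ is smooth and, with $\partial_{ij}=\partial/\partial J_{ij}$,*
$$
\partial_{ij}\phi=\mathbb E_J[FS^{ij}_t],\qquad
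|\nabla\phi|^2\le\frac{C\Lambda^2}{N}\operatorname{Var}_JF,\qquad
|\partial_{ij}^2\phi|^2\le\frac C{N^2}\,\mathbb E_JF^2 .
$$

*Proof.* For a matrix $\Delta$, the martingale $M=\sum_{i,j}\Delta_{ij}S^{ij}$ has bounded bracket $\langle M\rangle_t=\beta^2N^{-1}\int_0^t|\Delta X_s|^2ds$. Girsanov's theorem gives
$$
\phi(J+\Delta)=\mathbb E_J\big[F\exp\big(M_t-\tfrac12\langle M\rangle_t\big)\big].
$$
The $S^{ij}_t$ have all exponential moments, so we may differentiate under the expectation. The first two derivatives of $\phi$ at $J$ in direction $\Delta$ are
$$
\mathbb E_J[FM_t]\qquad\text{and}\qquad\mathbb E_J\big[F(M_t^2-\langle M\rangle_t)\big].
$$
We have $\mathbb E_JM_t=0$, and Lemma 3 gives $\mathbb E_JM_t^2\le C\Lambda^2|\Delta|^2/N$. The gradient bound follows by Cauchy–Schwarz.

For $M=S^{ij}$ we have $\langle M\rangle_t\le\beta^2A^2T/N$. Hence $\mathbb E_JM_t^4\le C/N^2$ by the Burkholder–Davis–Gundy inequality. Cauchy–Schwarz gives the last bound. ∎

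The next lemma takes the place of a universality theorem.

**Lemma 5.** *For all $i,j$ and $t\le T$,*
$$
\big\|\mathbb E[J_{ij}-S^{ij}_t\mid\mathcal F_t]\big\|_2\le C/N.
$$

*Proof.* Let $\xi\sim\eta$, let $g$ be smooth with $g',g''$ bounded, and put $b=\mathbb Eg'(\xi)$. Recall that $\mathbb E\xi=0$ and $\mathbb E\xi^2=1$. Cauchy–Schwarz and two applications of the Poincaré inequality in (F1) give
$$
\big|\mathbb E[\xi g(\xi)-g'(\xi)]\big|
=\big|\operatorname{Cov}\big(\xi,\,g(\xi)-b\xi\big)\big|
\le\sigma\|g'(\xi)-b\|_2
\le\sigma^2\|g''(\xi)\|_2 . \tag{5}
$$
Take $F$ and $\phi$ as in Lemma 4. Apply (5) to $\phi$ as a function of $J_{ij}$, and average over the other entries:
$$
\big|\mathbb E[F(J_{ij}-S^{ij}_t)]\big|
=\big|\mathbb E[J_{ij}\phi-\partial_{ij}\phi]\big|
\le\sigma^2\|\partial^2_{ij}\phi\|_2
\le\frac CN\|F\|_2 .
$$
Such $F$ are dense in $L^2(\mathcal F_t)$, which proves the lemma. ∎

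## 4. The coupling

**Proposition 6.** *On the same probability space there are i.i.d. processes $Y^1,\dots,Y^N$ with law $\mu$ such that*
$$
\mathbb E\,|X^i-Y^i|_T^2\le C/N\qquad\text{for every }i.
$$

*Proof.* **Step 1: construction.** Since $K^t$ is positive semidefinite and $|K|\le A^2$, identity (3) gives $\|a(t,\cdot)\|_{L^2[0,t]}\le\beta^2A^2\sqrt T$. Inserting this back into (3) gives $|a|\le C$.

The drift $z$ of $B$ in (2) solves the Volterra equation
$$
z_t=\int_0^ta(t,s)\,(z_s\,ds+dV_s). \tag{6}
$$
As $a$ is bounded, Picard iteration determines $z$ uniquely from $V$. By Lemma 2, $(Y_0,V)$ then determines $Y$. So (2) can be solved with any given Brownian motion and independent initial point of law $\mu_0$, and the solution has law $\mu$.

For the spin system, put
$$
B^i_t=W^i_t+\int_0^th^i_s\,ds=X^i_t-X^i_0+\int_0^tU'(X^i_s)\,ds,\qquad m^i_t=\mathbb E[h^i_t\mid\mathcal F_t].
$$
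The second expression shows that $B^i$ is $(\mathcal F_t)$-adapted. By (F4), the processes $V^i=B^i-\int_0^\cdot m^i_s\,ds$ form an $N$-dimensional $(\mathcal F_t)$-Brownian motion. In particular, they are independent of $Y_0$.

Let $Y^i$, with drift $z^i$ as in (6), be the solution of (2) built from $(Y^i_0,V^i)$. Then the $Y^i$ are i.i.d. with law $\mu$, and
$$
dX^i=(-U'(X^i)+m^i)\,dt+dV^i,\qquad dY^i=(-U'(Y^i)+z^i)\,dt+dV^i .
$$

Define
$$
D(t)=\max_i\mathbb E\,|X^i-Y^i|_t^2,\qquad \delta^i_t=m^i_t-\int_0^ta(t,s)\,dB^i_s .
$$
Since $dB^i=m^i\,ds+dV^i$, subtracting (6) gives
$$
m^i_t-z^i_t=\delta^i_t+\int_0^ta(t,s)(m^i_s-z^i_s)\,ds.
$$
Grönwall's lemma yields $\int_0^t|m^i_s-z^i_s|\,ds\le C\int_0^t|\delta^i_s|\,ds$. Lemma 2, with $n=1$ and $M=0$, and (4) now give
$$
D(t)\le\frac CN+C\max_i\int_0^t\|\delta^i_s\|_2^2\,ds .
$$
Since $D\le4A^2$, Grönwall's lemma finishes the proof once we show that
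$$
\|\delta^i_t\|_2^2\le C\big(N^{-1}+D(t)\big). \tag{7}
$$

**Step 2: the defect $\delta$.** Fix $i$ and $t$. For $s\le t$, put
$$
e_s=h^i_s-\beta^2\int_0^tK(s,u)\,dW^i_u .
$$
By (3) and Fubini's theorem for Wiener integrals,
$$
\begin{aligned}
e_t-\int_0^ta(t,s)e_s\,ds
&=h^i_t-\int_0^ta(t,s)h^i_s\,ds-\int_0^ta(t,u)\,dW^i_u\\
&=h^i_t-\int_0^ta(t,s)\,dB^i_s .
\end{aligned}
$$
The last integral is $\mathcal F_t$-measurable. So the conditional expectation of the right side given $\mathcal F_t$ is $\delta^i_t$, and
$$
\|\delta^i_t\|_2\le C\sup_{s\le t}\big\|\mathbb E[e_s\mid\mathcal F_t]\big\|_2 .
$$

For an adapted $\mathbb R^N$-valued process $x$, write $\mathcal I(x)=\int_0^tx_u\,dW^i_u\in\mathbb R^N$. By the definitions of $h$ and $S$,
$$
e_s=\frac\beta{\sqrt N}\sum_{j=1}^NX^j_s\,(J_{ij}-S^{ij}_t)+\beta^2R_s,
\qquad
R_s:=\frac{X_s\cdot\mathcal I(X)}N-\int_0^tK(s,u)\,dW^i_u .
$$
Each $X^j_s$ is $\mathcal F_t$-measurable and bounded by $A$. Lemma 5 and the triangle inequality therefore give
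$$
\big\|\mathbb E[e_s\mid\mathcal F_t]\big\|_2\le CN^{-1/2}+\beta^2\|R_s\|_2 .
$$
Thus (7) follows if $\|R_s\|_2^2\le C(N^{-1}+D(t))$ for all $s\le t$.

**Step 3: deleting spin $i$.** Set $Z^i\equiv0$. For $j\ne i$, let
$$
dZ^j_s=-U'(Z^j_s)\,ds+\frac\beta{\sqrt N}\sum_{l\ne i}J_{jl}Z^l_s\,ds+dW^j_s,\qquad Z^j_0=X^j_0 .
$$
The process $Z$ is an adapted function of $(J,X_0,(W^j)_{j\ne i})$, so it is independent of $W^i$.

The spins $(X^j)_{j\ne i}$ solve the same system with the extra drift $(\beta N^{-1/2}J_{ji}X^i_s)_{j\ne i}$. The integral over $[0,T]$ of the norm of this drift is at most $AT|\beta|\|J\|/\sqrt N\le A\Lambda$. Lemma 2 and $|X^i|\le A$ give
$$
|X-Z|_T\le A+A\Lambda^2\le2A\Lambda^2 . \tag{8}
$$

Now decompose
$$
R_s=\frac{(X_s-Z_s)\cdot\mathcal I(X)}N+\frac{Z_s\cdot\mathcal I(X-Z)}N+\Big(\frac{Z_s\cdot\mathcal I(Z)}N-\int_0^tK(s,u)\,dW^i_u\Big).
$$
We have $|X|_T,|Z|_T\le A\sqrt N$, and the bound (8) depends only on $J$. By Itô's isometry under $\mathbb E_J$, each of the first two terms has second moment at most $4A^4T\,\mathbb E\Lambda^4/N\le C/N$.

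Conditionally on $Z$, the third term is a Wiener integral against $W^i$. Its second moment is therefore
$$
\int_0^t\mathbb E\,\Big|\frac{Z_s\cdot Z_u}N-K(s,u)\Big|^2du .
$$
With $Y=(Y^1,\dots,Y^N)$, we have
$$
\Big|\frac{Z_s\cdot Z_u}N-K(s,u)\Big|\le\frac{2A}{\sqrt N}\,|Z-Y|_t+\Big|\frac1N\sum_{j=1}^NY^j_sY^j_u-K(s,u)\Big| .
$$
By (8), $\mathbb E|Z-Y|_t^2\le C+2ND(t)$. The last term has second moment at most $A^4/N$, because the $Y^j$ are i.i.d. with law $\mu$. Hence $\|R_s\|_2^2\le C(N^{-1}+D(t))$, as required. ∎

## 5. Proof of Theorem 1

Proposition 6 gives
$$
\mathbb E\,|X^v-Y^v|_T\le C\sqrt{k/N},\qquad Y^v\sim\mu^{\otimes k}. \tag{9}
$$
It remains to control the fluctuations in $J$.

**Part (a).** Subtracting a constant, assume $f(0)=0$, so that $|f|\le A\sqrt k$. Put $\phi(J)=\mathbb E_Jf(X^v)$ and $\bar f=\int f\,d\mu^{\otimes k}$.

By (F2), for a suitable constant $C_1$ the convex set $\mathcal S=\{\|J\|\le C_1\sqrt N\}$ has probability at least $1-2e^{-N}$. By Lemmas 3 and 4, $|\nabla\phi|\le C/\sqrt N$ on $\mathcal S$. So $\phi$ is $C/\sqrt N$-Lipschitz there.

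Extend $\phi|_{\mathcal S}$ to all matrices with the same Lipschitz constant, and truncate at $\pm A\sqrt k$. Call the result $\psi$. By (9),
$$
|\mathbb E\psi-\bar f|\le\mathbb E|\psi-\phi|+|\mathbb E\phi-\bar f|\le4A\sqrt k\,e^{-N}+C\sqrt{k/N}\le C_2\sqrt{k/N}.
$$
Applying (F1) to $\psi$, we obtain for all $\rho\ge0$
$$
\mathbb P\big(|\phi-\bar f|\ge C_2\sqrt{k/N}+\rho\big)\le2e^{-cN\rho^2}+2e^{-N}. \tag{10}
$$
This gives (a) in each of three ranges of $r$.

- If $r>2A\sqrt k$, the probability in (a) is zero.
- If $2C_2\sqrt{k/N}\le r\le2A\sqrt k$, use (10) with $\rho=r/2$, together with $e^{-N}\le e^{-r^2N/(4A^2k)}$.
- If $r<2C_2\sqrt{k/N}$, the right side of (a) exceeds $1$ once $C$ is large enough.

**Part (b).** Let $\alpha_J=\mathrm{Law}(X^v_t\mid J)$ and $\alpha=\mathrm{Law}(X^v_t)$. For a Borel set $Q$, apply Lemma 4 to $F=\mathbf 1_Q(X^v_t)$. The Poincaré inequality in (F1) gives
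$$
\operatorname{Var}\alpha_J(Q)\le\frac CN\,\mathbb E\big[\Lambda^2\alpha_J(Q)\big].
$$
Over any partition, these variances sum to at most $C/N$. Let $\mathcal D_\ell$ be the partition of $[-A,A)^k$ into $2^{k\ell}$ equal half-open cubes. By Cauchy–Schwarz,
$$
\mathbb E\sum_{Q\in\mathcal D_\ell}|\alpha_J(Q)-\alpha(Q)|\le C\,2^{k\ell/2}N^{-1/2}. \tag{11}
$$

For a $1$-Lipschitz function $g$, let $g_\ell$ equal, on each cube of $\mathcal D_\ell$, the value of $g$ at its centre. Then $g_0$ is constant, and both $|g-g_\ell|$ and $|g_\ell-g_{\ell-1}|$ are at most $A\sqrt k\,2^{-\ell}$. Telescoping and Kantorovich duality give, for every $n\ge0$,
$$
\mathbb W_1(\alpha_J,\alpha)\le A\sqrt k\,\Big(2^{1-n}+\sum_{\ell=1}^n2^{-\ell}\sum_{Q\in\mathcal D_\ell}|\alpha_J(Q)-\alpha(Q)|\Big).
$$
Combining this with (9) and (11),
$$
\mathbb E\,\mathbb W_1(\alpha_J,\mu_t^{\otimes k})\le C\sqrt k\,\Big(2^{-n}+N^{-1/2}\sum_{\ell=0}^n2^{\ell(k/2-1)}\Big),
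$$
where the term $\ell=0$ accounts for (9).

Take $n=\lfloor k^{-1}\log_2N\rfloor$, so that $2^{-n}\le2N^{-1/k}$. The sum is at most $4$ if $k=1$. It equals $n+1\le C\log N$ if $k=2$. If $k\ge3$, it is at most $4\cdot2^{n(k/2-1)}\le4N^{1/2-1/k}$. This proves (b). ∎

**Remark.** Separately from their main theorem, Arnese and Hu obtain averaged estimates for sub-Gaussian disorder that need not satisfy $T_2$. We do not reprove that extension, since Lemma 5 uses the Poincaré inequality for $\eta$.
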